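\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\divisor}{div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Cor}{cor}
\DeclareMathOperator{\im}{im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Norms and the Brauer Group of an Elliptic Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ure's description of the $q$-torsion in the Brauer
group of an elliptic curve over a field containing a primitive $q$-th root of
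unity. One boundary map and the norm criterion for symbol algebras show that
every class is, up to a constant, a product of two corestricted symbols. The
argument is the same for every Galois action on the torsion points. It also
decides exactly when such a product is trivial, and it halves Ure's bound on the
symbol length. The original statement needs three corrections, and we justify
each of them by a counterexample.
\end{abstract}

\maketitle

\section{Introduction}

Brauer classes can prevent a variety from being rational \cite{AM} and from
having a rational point \cite{Manin}. To use a class in either way, one usually
has to write it down as an algebra over the function field.

This paper concerns that problem for an elliptic curve $E$ over a field $k$. Let
$d\geq2$ be invertible in $k$, assume that $k$ contains a primitive $d$-th root
of unity $\rho$, and put $M=E[d]$. We want to express the classes in the
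$d$-torsion subgroup ${}_d\Br(E)\subset\Br k(E)$ through the symbol algebras
$(a,f)$, which are defined by $x^d=a$, $y^d=f$, $xy=\rho yx$.

For $d=2$, generators and relations were found by Chernousov and Guletskii
\cite{CG}, and Creutz and Viray treated hyperelliptic curves \cite{CV}. Both
papers use corestrictions of symbols. Ure \cite{Ure} studied the following two
situations:
\begin{enumerate}
\item[(A)] $d$ is arbitrary and all points of $M$ are $k$-rational;
\item[(B)] $d=q$ is an odd prime and the Galois action on $M$ is arbitrary.
\end{enumerate}
The generators in (A) appear earlier in \cite[Chapter 4]{Sko} and
\cite[\S6]{CRR}. The algorithm for (B) is the main result of \cite{Ure}, and the
later paper \cite{ACMU} takes it as input. Its proof evaluates an \'etale cup
product with the torsor $[d]\colon E\to E$ on cocycles and checks that the
result splits the Hochschild--Serre sequence. It then separates three cases
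according to the degree of $k(M)/k$.

We use only the Kummer sequence
\begin{equation}\label{eq:kummer}
0\to E(k)/dE(k)\xrightarrow{\ \delta\ }H^1(k,M)
\xrightarrow{\ \lambda\ }{}_dH^1(k,E(\kbar))\to0
\end{equation}
and the boundary map of the sequence defining the divisor class group. In case
(A) they give the following statement.

\begin{thm}\label{thm:split}
Assume \textup{(A)} and let $P,Q$ be a basis of $M$. For $T=P,Q$, let
$t_T\in k(E)$ have divisor $d(T)-d(0)$ and satisfy
$t_T\circ[d]\in k(E)^{\times d}$. Then ${}_d\Br(E)={}_d\Br(k)\oplus I$, where
$I$ consists of the classes
\[
(a,t_P)\otimes(b,t_Q),\qquad a,b\in k^\times .
\]
Such a class is trivial exactly when, modulo $d$-th powers, the pair
$(a,b^{-1})$ is one of
\[
(1,1),\quad
\Bigl(t_Q(P),\frac{t_P(P+Q)}{t_P(Q)}\Bigr),\quad
\Bigl(\frac{t_Q(P+Q)}{t_Q(P)},t_P(Q)\Bigr),\quad
\bigl(t_Q(R),t_P(R)\bigr),
\]
with $R\in E(k)\setminus\{0,P,Q\}$.
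\end{thm}

Our main result is Theorem~\ref{thm:main}. It gives generators and a complete
set of relations in (A) and (B) at once, whereas \cite{Ure} offers only
sufficient conditions for triviality in (B). Here is the idea. Some point $P$ of
order $d$ is defined over a field $L'$ of degree prime to $d$. Over $L'$, the
cocycle identity says that the $Q$-coordinate of a class in $H^1(L',M)$ is a norm
from $k(M)$. After subtracting a corestriction, only the $P$-coordinate is left.
This step, Lemma~\ref{lem:key}, replaces the case division and the
inflation--restriction analysis of \cite[\S5]{Ure}. No torsor or \'etale cup
product occurs, and there is no splitting to verify.

\begin{cor}\label{cor:length}
In case \textup{(B)}, every class in ${}_q\Br(E)/{}_q\Br(k)$ is represented by a
tensor product of at most $q^2-1$ symbol algebras over $k(E)$.
\end{cor}

The bound in \cite[Corollary 1.2]{Ure} is $2(q^2-1)$. When $q\nmid[k(M):k]$, the
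bounds of \cite{ACMU} can be smaller than ours.

The statements of \cite{Ure} cannot all be proved as printed. We add no
hypothesis, but we make the following changes.
\begin{enumerate}
\item The relations in \cite[Theorem 1.1 and \S2]{Ure} have $b$ where we have
$b^{-1}$. For every $d>2$ the inverse is needed (\S\ref{ex:sign}).
\item If $q$ divides $[k(M):k]$ and $M$ is reducible, the classes listed in
\cite[\S2]{Ure} can have infinite index in $I$ (\S\ref{ex:gen}).
Theorem~\ref{thm:main} supplies the missing ones. In all other cases we prove
that the printed list is complete.
\item If $q$ divides $[k(M):k]$, the printed condition for triviality is not
sufficient (\S\ref{ex:rel}). Proposition~\ref{prop:ure} gives a correct form.
\end{enumerate}

Several ingredients are borrowed. The boundary map is Lichtenbaum's \cite{Lich},
normalized as in \cite[Remark 2.2]{CRR}. Its relation to cyclic algebras is used
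in \cite[\S6]{CRR} and \cite[\S4]{Ure}, and Proposition~\ref{prop:delta} is the
usual descent computation \cite[X.1]{Sil}. Thus Section~\ref{sec:split} is a
condensed account of known arguments, and the new part of the proof is
Section~\ref{sec:general}. There, the injectivity in Lemma~\ref{lem:key}(3) is a
version of a fact from explicit $q$-descent \cite{DSS,SS}, and the use of
conjugate torsion points to shorten products comes from \cite{ACMU}. We prove all
of these, and quote only the standard facts in Section~\ref{sec:background}.

\medskip
\noindent\textbf{Notation.}
We write $\kbar$ for a separable closure of $k$. The letters $F$ and $K$ denote
finite extensions of $k$ in $\kbar$, and $G_F=\Gal(\kbar/F)$. For
$a\in F^\times$, the character $\chi_a\colon G_F\to\Z/d$ is defined by
$\gamma(\sqrt[d]{a})=\rho^{\chi_a(\gamma)}\sqrt[d]{a}$. We say that $a\equiv b$
in $F$ if $a/b\in F^{\times d}$. The Weil pairing is written
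$e(S,T)=\rho^{\pair ST}$. If $T\in M$ is $F$-rational, $\pair{\cdot}{T}$ and
$\pair{T}{\cdot}$ also denote the induced maps $H^1(F,M)\to H^1(F,\Z/d)$. We
shorten $\Cor_{F(E)/k(E)}$ to $\Cor_{F/k}$.

\section{The Algorithm}\label{sec:algorithm}

\emph{The fields.} Choose $P\in M$ of order $d$ such that $L'=k(P)$ has degree
prime to $d$ over $k$. In case (A) any point of order $d$ will do. In case (B)
there is such a point, because the $q^2-1$ points of order $q$ cannot all lie in
Galois orbits of length divisible by $q$. Theorem~\ref{thm:main} needs nothing
from (A) or (B) except the existence of $P$.

Choose $Q\in M$ with $\pair PQ=1$ and put $L=k(M)$. The pairing
$\pair{\cdot}{\cdot}$ is Galois invariant because $\rho\in k$. Hence
\begin{equation}\label{eq:psi}
\gamma Q=Q+\psi(\gamma)P\qquad(\gamma\in G_{L'})
\end{equation}
for a character $\psi\colon G_{L'}\to\Z/d$ with kernel $G_L$. In case (B) it
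follows that $L'=L$ if $q\nmid[L:k]$, and that $L/L'$ is cyclic of degree $q$
otherwise. So these are the fields used in \cite[\S2]{Ure}.

\emph{The functions.} Fix a uniformizer $z\in k(E)$ at $0$. Call a function
\emph{monic} if its Laurent series in $z$ has leading coefficient $1$. For
$0\neq T\in M$, let $t_T$ be the monic function with divisor $d(T)-d(0)$. By
uniqueness $\gamma t_T=t_{\gamma T}$, so $t_T$ is defined over $k(T)$.

If $T$ and $R$ are $F$-rational, choose $h\in F(E)^\times$ such that $t_Th^d$ has
no zero or pole at $R$. We write $t_T(R)$ for its value at $R$, which is well
defined modulo $F^{\times d}$. This is the ordinary value if $R\neq0,T$, and
$t_T(0)\equiv1$.

\emph{The algebras.} For $a\in L'^\times$, $b\in L^\times$ and $T\in M$, put
\begin{align*}
A(a,b)&=\Cor_{L'/k}(a,t_P)\otimes\Cor_{L/k}(b,t_Q),\\
u_T(a,b)&=\prod_{\iota\colon L'\to\kbar}\iota(a)^{\pair{\iota P}{T}}
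          \prod_{\iota\colon L\to\kbar}\iota(b)^{\pair{\iota Q}{T}}.
\end{align*}
The products run over $k$-embeddings, and the exponents are taken in
$\{0,\dots,d-1\}$. The group $G_{k(T)}$ permutes the factors, so
$u_T(a,b)\in k(T)^\times$.

\begin{thm}\label{thm:main}
We have ${}_d\Br(E)={}_d\Br(k)\oplus I$, where
\[
I=\{A(a,b): a\in L'^\times,\ b\in L^\times\}.
\]
The class $A(a,b)$ is trivial if and only if there is a point $R\in E(k)$ with
\[
u_P(a,b)\equiv t_P(R)\ \text{ in }L'
\qquad\text{and}\qquad
u_Q(a,b)\equiv t_Q(R)\ \text{ in }L .
\]
\end{thm}

Since $t_T(0)\equiv1$, the summand $I$ is the kernel of evaluation at $0$, as in
\cite{Ure}. The procedure of Rosset and Tate \cite{RT} turns each corestriction
into a product of symbols over $k(E)$.

If $q\nmid[L:k]$, the classes $A(a,b)$ are exactly those of \cite[\S2]{Ure}.
Theorem~\ref{thm:split}, applied over $L$, then also gives the sufficient
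conditions stated there, with $b$ inverted. For $q\mid[L:k]$ the two descriptions
are compared in \S\ref{sec:compare}.

\section{Background}\label{sec:background}

\emph{Divisors} \cite[III.3, III.8]{Sil}. Let $\Div$ be the divisor group of
$E_{\kbar}$ and $\Div^0$ its degree zero part. The map $R\mapsto(R)-(0)$
identifies $E(\kbar)$ with $\Div^0$ modulo principal divisors. The Weil pairing
is perfect, alternating and Galois equivariant. For $T\in M$ the divisor
$[d]^*((T)-(0))$ is principal, and every function $g$ with this divisor satisfies
\begin{equation}\label{eq:weil}
g(X+S)=e(S,T)\,g(X)\qquad(S\in M).
\end{equation}

\emph{The Brauer group} \cite[\S2]{Lich}, \cite[\S2]{CRR}. Inflation embeds
$H^2(F,\kbar(E)^\times)$ in $\Br F(E)$. Under this embedding, ${}_d\Br(E_F)$ is
the $d$-torsion of the kernel of
\begin{equation}\label{eq:brauer}
\divisor\colon H^2(F,\kbar(E)^\times)\to H^2(F,\Div).
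\end{equation}

\emph{Symbols} \cite[XIV, \S\S1--2]{Serre}. The map $a\mapsto\chi_a$ is an
isomorphism $F^\times/F^{\times d}\to H^1(F,\Z/d)$. Let $\tilde\chi_a$ be the
lift of $\chi_a$ to $\{0,\dots,d-1\}$. For $f\in F(E)^\times$, the algebra
$(a,f)$ is represented by the cocycle
\begin{equation}\label{eq:symbol}
(\gamma,\tau)\mapsto f^{\kappa_a(\gamma,\tau)},\qquad
\kappa_a(\gamma,\tau)=
\frac{\tilde\chi_a(\gamma)+\tilde\chi_a(\tau)-\tilde\chi_a(\gamma\tau)}{d}.
\end{equation}
(This fixes the sign of the identification of the Brauer group with $H^2$.) The
\emph{norm criterion} says that, if $\psi\colon G_F\to\Z/d$ is a character with
kernel $G_K$ and $c\in F^\times$, then $\psi\cup\chi_c=0$ in $H^2(F,\Z/d)$ if and
only if $c\in N_{K/F}K^\times$.

\emph{Corestriction} \cite[I.5]{NSW}. Corestriction is transitive. It commutes
with maps of coefficients, boundary maps, inflation and conjugation. We have
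$\Cor_{K/F}\circ\res_K=[K:F]$ and $\Cor_{K/F}\chi_c=\chi_{N_{K/F}c}$. For
$x\in H^1(K,M)$, the double coset formula reads
\begin{equation}\label{eq:mackey}
\res_F\Cor_{K/k}x=\sum_\iota\Cor_{F\cdot\iota K/F}\res_{F\cdot\iota K}(\iota x),
\end{equation}
where $\iota$ runs over representatives of the $G_F$-orbits of $k$-embeddings
$K\to\kbar$. Finally, over a field containing $\rho$, the corestriction of a
symbol algebra from a separable extension of degree $n$ is similar to a product
of at most $n$ symbol algebras \cite[\S3]{RT}. Among our proofs, only that of
Corollary~\ref{cor:length} uses this last fact.

\section{$M$ is $k$-rational}\label{sec:split}

The two propositions of this section involve one rational torsion point at a
time. We state them with no assumption on $M$, so that they also serve in
Section~\ref{sec:general}.

Let $U\subset\kbar(E)^\times$ be the group of monic functions. Then
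$\kbar(E)^\times=\kbar^\times\times U$ as Galois modules, and the sequence
\[
1\to U\to\Div^0\to E(\kbar)\to0
\]
is exact. With $\partial$ its boundary map, we define
\[
\epsilon_F=\partial\circ\lambda\colon
H^1(F,M)\to H^2(F,U)\subset\Br F(E).
\]
By construction, $\epsilon$ commutes with corestriction.

\begin{prop}\label{prop:eps}
We have ${}_d\Br(E_F)={}_d\Br(F)\oplus\im\epsilon_F$ and
$\ker\epsilon_F=\delta E(F)$. If $0\neq T\in M$ is $F$-rational and
$a\in F^\times$, then $\epsilon_F(\chi_aT)=(a,t_T)$.
\end{prop}

\begin{proof}
The module $\Div=\Div^0\oplus\,\Z\cdot(0)$ is a permutation module. Hence
$H^1(F,\Div^0)=0$, and $H^2(F,\Div^0)$ injects into $H^2(F,\Div)$. So
\[
0\to H^1(F,E(\kbar))\xrightarrow{\ \partial\ }H^2(F,U)\to H^2(F,\Div)
\]
is exact. Constants have divisor zero, so the kernel of \eqref{eq:brauer} is
$\Br(F)\oplus\im\partial$. The first two assertions follow by taking $d$-torsion
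and using \eqref{eq:kummer} over $F$.

The cocycle $\chi_aT$ lifts to the cochain $\tilde\chi_a\cdot((T)-(0))$, whose
coboundary is $\kappa_a\divisor(t_T)$. Since $t_T\in U$, the last assertion
follows from \eqref{eq:symbol}.
\end{proof}

\begin{prop}\label{prop:delta}
Let $0\neq T\in M$ be $F$-rational. Then $t_T\circ[d]\in F(E)^{\times d}$, and
$\pair{\delta R}{T}=\chi_{t_T(R)}$ for all $R\in E(F)$.
\end{prop}

\begin{proof}
Let $c\in k^\times$ be the leading coefficient of $z\circ[d]$, so that
$t_T\circ[d]$ has leading coefficient $c^{-d}$. Let $g_0$ be the function with
divisor $[d]^*((T)-(0))$ and leading coefficient $c^{-1}$. It is $G_F$-invariant
by uniqueness, and $g_0^d=t_T\circ[d]$.

Take $h$ as in the definition of $t_T(R)$. Then $g=g_0\cdot(h\circ[d])$ lies in
$F(E)$ and still satisfies \eqref{eq:weil}. Choose $R'$ with $dR'=R$. Then
$g(R')^d=(t_Th^d)(R)$, and
\[
\gamma(g(R'))=g(\gamma R')=e(\gamma R'-R',T)\,g(R')\qquad(\gamma\in G_F).
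\]
This proves the claim, since $\gamma\mapsto\gamma R'-R'$ represents $\delta R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
By Proposition~\ref{prop:delta}, the functions in the statement differ from the
monic ones by factors in $k^{\times d}$, so we may assume that they are monic.
Every class in $H^1(k,M)$ has the form $\xi=\chi_aP+\chi_bQ$, and
$\epsilon_k(\xi)=(a,t_P)\otimes(b,t_Q)$. By Proposition~\ref{prop:eps}, it
remains to decide when $\xi\in\delta E(k)$.

Put $n=\pair PQ\in(\Z/d)^\times$. Pairing with $Q$ and with $P$ shows that
$n\,\delta R=\chi_{t_Q(R)}P-\chi_{t_P(R)}Q$. Since $n\,\delta E(k)=\delta E(k)$,
the condition is that $a\equiv t_Q(R)$ and $b^{-1}\equiv t_P(R)$ for some
$R\in E(k)$. Finally, $R\mapsto t_T(R)$ is a homomorphism modulo $d$-th powers by
Proposition~\ref{prop:delta}. This gives the listed values at $R=0,P,Q$.
\end{proof}

\section{$M$ is not necessarily $k$-rational}\label{sec:general}

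We return to the notation of Section~\ref{sec:algorithm}.

\subsection{Generators and relations}

\begin{lem}\label{lem:key}
Let $\xi\in H^1(L',M)$.
\begin{enumerate}
\item If $\pair P\xi=0$, then $\xi=\chi_aP$ for some $a\in L'^\times$.
\item In general, $\xi=\chi_aP+\Cor_{L/L'}(\chi_bQ)$ for some $a\in L'^\times$
and $b\in L^\times$.
\item If $\pair\xi P=0$ and $\pair{\res_L\xi}{Q}=0$, then $\xi=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Represent $\xi$ by $\gamma\mapsto\alpha(\gamma)P+\beta(\gamma)Q$. By
\eqref{eq:psi}, the cocycle identity says that $\beta=\pair P\xi$ is a character
and that
\begin{equation}\label{eq:cocycle}
\alpha(\gamma\tau)=\alpha(\gamma)+\alpha(\tau)+\psi(\gamma)\beta(\tau).
\end{equation}

(1) If $\beta=0$, then $\alpha$ is a character, so $\alpha=\chi_a$ for some $a$.

(2) By \eqref{eq:cocycle}, $\psi\cup\beta$ is a coboundary. The norm criterion
gives $\beta=\chi_{N_{L/L'}b}$ for some $b\in L^\times$. As $P$ is $L'$-rational,
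\begin{equation}\label{eq:norm}
\pair{P}{\Cor_{L/L'}(\chi_bQ)}=\Cor_{L/L'}\chi_b=\chi_{N_{L/L'}b}.
\end{equation}
Now apply (1) to $\xi-\Cor_{L/L'}(\chi_bQ)$.

(3) Here $\beta=0$, and the character $\alpha$ vanishes on $G_L=\ker\psi$. Thus
$\alpha=n\psi$ for an integer $n$, and $\alpha P$ is the coboundary of $nQ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $[L':k]$ is prime to $d$, the map $\Cor_{L'/k}\circ\res_{L'}$ is an
automorphism of $H^1(k,M)$. So $\Cor_{L'/k}$ is surjective and $\res_{L'}$ is
injective. By Lemma~\ref{lem:key}(2), the group $H^1(k,M)$ consists of the
classes
\[
\xi=\Cor_{L'/k}(\chi_aP)+\Cor_{L/k}(\chi_bQ).
\]
Proposition~\ref{prop:eps} gives $\epsilon_k(\xi)=A(a,b)$ and proves the first
assertion, with $I=\im\epsilon_k$.

It also shows that $A(a,b)$ is trivial if and only if $\xi=\delta R$ for some
$R\in E(k)$. By Lemma~\ref{lem:key}(3) and Proposition~\ref{prop:delta}, the
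equality $\xi=\delta R$ is equivalent to
\begin{equation}\label{eq:test}
\pair{\res_{L'}\xi}{P}=\chi_{t_P(R)}
\qquad\text{and}\qquad
\pair{\res_L\xi}{Q}=\chi_{t_Q(R)}.
\end{equation}
To compute the left sides, let $S\in M$ be $K$-rational, let $T\in M$ be
$F$-rational, and let $c\in K^\times$. By \eqref{eq:mackey},
\[
\pair{\res_F\Cor_{K/k}(\chi_cS)}{T}
=\sum_\iota\pair{\iota S}{T}\,\chi_{N_{F\cdot\iota K/F}(\iota c)} .
\]
Each norm is the product of the $\iota'c$ for $\iota'$ in the $G_F$-orbit of
$\iota$, and $\pair{\iota'S}{T}$ is constant on that orbit. The sum is therefore
the character of $\prod_{\iota\colon K\to\kbar}\iota(c)^{\pair{\iota S}{T}}$. So
the left sides of \eqref{eq:test} are the characters of $u_P(a,b)$ and
$u_Q(a,b)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:length}]
For $0\neq T\in M$, let $I_T\subset I$ be the group of classes
$\Cor_{k(T)/k}(c,t_T)$ with $c\in k(T)^\times$. It depends only on the Galois
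orbit of $T$. By \cite{RT}, each of its elements is a product of at most
$[k(T):k]$ symbols, and $[k(T):k]$ is the length of that orbit. Since
$\Cor_{L/k(Q)}(\chi_bQ)=\chi_{N_{L/k(Q)}b}\,Q$, the groups $I_P$ and $I_Q$
generate $I$. If $P$ and $Q$ are conjugate, then $I=I_P$. Otherwise their orbits
are disjoint subsets of $M\setminus\{0\}$. In both cases $q^2-1$ symbols suffice.
\end{proof}

\subsection{Comparison with Ure's classes when $q$ divides $[L:k]$}
\label{sec:compare}

The proofs of the theorems are now complete. It remains to relate them to the
second half of \cite[\S2]{Ure}. Assume (B) and $L\neq L'$. Let $\sigma$ be the
generator of $\Gal(L/L')$ with $\sigma Q=P+Q$. Choose $l\in L^\times$ with
$\sigma l=\rho l$, so that $\psi=\chi_{l^q}$. As $q$ is odd,
$\sum_{j=0}^{q-1}\sigma^jQ=0$. Hence there is a monic function $n_Q\in L'(E)$
with divisor $\sum_{j=0}^{q-1}(\sigma^jQ)-q(0)$. The classes listed in \cite{Ure}
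are the corestrictions to $k(E)$ of
\[
B(i,a)=(l^{qi},n_Q)\otimes(a,t_P)\in\Br L'(E),
\qquad i\in\Z/q,\quad a\in L'^\times .
\]
Scaling $n_Q$ or $t_P$ differently would change them only by constant classes.

\begin{prop}\label{prop:ure}
The classes $\Cor_{L'/k}B(i,a)$ form a subgroup $I'$ of $I$.
\begin{enumerate}
\item $B(i,a)$ is trivial if and only if some $R\in E(L')$ satisfies
$t_P(R)\equiv l^{-qi}$ in $L'$ and $t_Q(R)\equiv a$ in $L$.
\item If $M$ is an irreducible $G_k$-module, then $I'=I$.
\item If $L'=k$, then $A(a,b)\mapsto N_{L/k}b$ induces an isomorphism
\[
I/I'\cong N_{L/k}L^\times\big/
\bigl\langle k^{\times q},\ l^q,\ t_P(E(k))\bigr\rangle .
\]
\end{enumerate}
\end{prop}

\begin{proof}
The cochain $\sigma^m\mapsto\sum_{j=0}^{m-1}((\sigma^jQ)-(0))$, for $0\leq m<q$,
has coboundary $\kappa_{l^q}\divisor(n_Q)$. It therefore lifts a cocycle with
values in $M$, whose class $\eta\in H^1(L',M)$ satisfies
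\[
\epsilon_{L'}(\eta)=(l^q,n_Q),\qquad \pair P\eta=\psi,\qquad \res_L\eta=0 .
\]
Thus $B(i,a)=\epsilon_{L'}(i\eta+\chi_aP)$, and $I'$ is a subgroup of $I$.

(1) Apply Lemma~\ref{lem:key}(3) and Proposition~\ref{prop:delta} to
$i\eta+\chi_aP-\delta R$.

(2) The group $I=\im\epsilon_k$ does not depend on $Q$. By irreducibility, some
conjugate $T$ of $P$ has a multiple $nT$ with $\pair{P}{nT}=1$. By the proof of
Corollary~\ref{cor:length}, $I_P$ and $I_{nT}$ generate $I$. Since
$\chi_c\cdot nT=\chi_{c^n}T$, we have $I_{nT}=I_T=I_P\subset I'$.

(3) By Lemma~\ref{lem:key} and \eqref{eq:norm}, the map
$\pair P\cdot\colon H^1(k,M)\to k^\times/k^{\times q}$ has kernel
$\{\chi_aP\}$ and image $N_{L/k}L^\times/k^{\times q}$. Now divide by $\eta$ and
$\delta E(k)$.
\end{proof}

\begin{rem}
Suppose that $R\in E(L')$ satisfies $t_Q(R)\equiv a$ and $t_P(R)\equiv1$, both in
$L$. Then $t_P(R)\equiv l^{-qj}$ in $L'$ for some $j$, so $B(j,a)$ is trivial.
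The rule of \cite{Ure} for $i=0$ is thus valid when $j=0$, that is, when the
congruence $t_P(R)\equiv1$ is read in $L'$.

Suppose also that some $R_0\in E(k)\cap qE(L)$ lies outside $qE(k)$. Then
$\res_L\delta R_0=0$ and $\res_{L'}\delta R_0\neq0$. The previous paragraph
applies to $R_0$ with $a=1$, and its exponent $j$ is nonzero by
Lemma~\ref{lem:key}(3). So $(l^q,n_Q)$ is trivial, and $B(i,a)$ is trivial for
every $i$, as stated in \cite{Ure}. The list in \cite{Ure} also has a line for
$R=Q\notin E(L')$. We do not keep it as a rule;
Proposition~\ref{prop:ure}(1) decides those classes too.
\end{rem}

\section{Examples}

The following examples justify the three changes announced in the introduction.

\subsection{The inverse in the relations}\label{ex:sign}
Let $E_0$ be a complex elliptic curve with $\operatorname{End}E_0=\Z$. Put
$k=\C(E_0)$ and $E=(E_0)_k$, and take $t_P,t_Q$ defined over $\C$. Then
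$E(k)=E_0(\C)\oplus\Z R$, where $R$ is the generic point, so $R$ generates
$E(k)/dE(k)$. The values $t_P(R),t_Q(R)\in k$ are the functions $t_P,t_Q$ on
$E_0$. They have order $d$ modulo $d$-th powers, because $P$ and $Q$ have order
$d$. By Theorem~\ref{thm:split}, the pairs $(a,b)$ that give the trivial class
are the $(t_Q(R)^n,t_P(R)^{-n})$. For $d>2$, the pair $(t_Q(R),t_P(R))$ listed in
\cite[Theorem 1.1]{Ure} is not among them.

\subsection{A missing generator}\label{ex:gen}
As in \cite[\S6.3]{Ure}, let $E$ be the curve $y^2=x^3+4$ over $k=\Q(\omega)$,
where $\omega=(-1+\sqrt{-3})/2$, and let $q=3$. Take $P=(0,2)$,
$Q=(-2\sqrt[3]{2},2\sqrt{-3})$, $\rho=e(P,Q)$ and $z=x/y$. Then $L'=k$,
$L=k(\sqrt[3]2)$, $l^3\equiv2^{\pm1}$, and
\[
t_P=y-2,\qquad t_Q=y+\sqrt{-3}\,(\sqrt[3]{4}\,x+2).
\]

Let $v$ be the normalized valuation at a prime of $k$ not above $2$. At a point
of $E(k)$ with $x\neq0$ we have $(y-2)(y+2)=x^3$. The two factors differ by a
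$v$-unit, so either they have the same valuation or one of them is a unit. In
both cases $3\mid v(y-2)$. Together with $t_P(-P)=-4$, this shows that
$3\mid v(t_P(R))$ for all $R\in E(k)$.

Now $N_{L/k}(3+\sqrt[3]2)=29$ has valuation $1$ at the prime above $29$. By
Proposition~\ref{prop:ure}(3),
\[
\Cor_{L/k}\bigl(3+\sqrt[3]2,\ t_Q\bigr)\in I\setminus I' .
\]
In fact $I/I'$ is infinite. Infinitely many primes of $k$ split in $L$, and the
valuations of a norm can be prescribed at any finite set of them.

\subsection{A relation that fails}\label{ex:rel}
On the same curve, put $a=t_Q(P)=2+2\sqrt{-3}=-4\omega^2$. The points $Q$ and
$P+Q=\sigma Q$ have the same $y$-coordinate, so $t_P(P+Q)/t_P(Q)=1$. The rule in
\cite[\S2]{Ure} therefore declares $B(0,a)=(a,y-2)$ trivial. But its value at
$-P=(0,-2)$ is
\[
(-4\omega^2,-4)=(\omega^2,-4)\in\Br(k).
\]
This class is ramified at the prime $2$, because $-4$ has valuation $2$ and
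$\omega$ is not a cube in the residue field $\mathbb F_4$.

\end{document}
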